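\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\begin{document}
\title{Band mergers and logarithmic coarsening in long rotating drums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We analyze the late stage of the Aranson--Tsimring model of axial segregation in the limit of widely separated fronts. For all parameters that give segregation, we prove that the narrowest band, of width $l$, collapses at $\ln t\simeq l/d$, where $d$ is explicit, and is redistributed by a lever rule. In two parameter ranges, both containing oscillatory mixtures, we follow the solution through all successive mergers. For a generic well-mixed pattern with equal volumes, every band then has a width between $d\ln t$ and $17\,d\ln t$. The same results hold for the Cahn--Hilliard equation.
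\end{abstract}
\maketitle

Tumbling tends to unmix granular materials. In a long horizontal drum, two kinds of grains gather into alternating bands along the axis \cite{zik}, in some mixtures after a transient of counterpropagating waves \cite{choo}. The bands then merge one after another, and their number has been reported to fall logarithmically in time \cite{fiedor}.

Aranson and Tsimring \cite{AT,ATV} described both stages by coupling the concentration to the dynamic angle of repose. The phase relation they predicted for the waves was later contradicted by experiment \cite{khan}; our concern is the late stage. There they proposed that the number of fronts decays as $1/({\rm const}+d_0\ln t)$. This law rests on simulations and on an analogy with the Cahn--Hilliard equation.

Even for that equation the theory is incomplete. Formal equations for interacting kinks \cite{kinks} lead to the rule of Majumdar and Huse \cite{MH}, in which the narrowest domain is repeatedly removed. Slow motion has been proved while all fronts stay far apart \cite{slow,BX,SW}, also in the presence of inertia \cite{FLM}, and relaxation to a single bump is understood \cite{BSW}. Fronts have been followed through collisions for the nonconserved Allen--Cahn equation \cite{chen,CMS}. The general coarsening bounds for conserved fields are one-sided power laws \cite{KO}. We know of no proof of the complete sequence of mergers, or of a two-sided logarithmic law, for a conserved order parameter.

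In this Letter we prove both, in the limit of widely separated fronts. We construct Lyapunov functionals for the nonlinear model and derive the Majumdar--Huse rule from it. We then show that this rule confines the width of every band to a fixed multiple of $d\ln t$. The collapse of the first band is treated for all parameters. Continuing past it requires one of two conditions stated below.

The relative concentration $c$ and the angle $\theta$ obey \cite{AT}
\begin{align}
c_t&=-J_x,\quad J=-Dc_x+g\theta_x,\quad g=1-c^2,\label{c}\\
\theta_t&=\alpha(\Omega-\theta+f_0c)+D_\theta\theta_{xx}+\gamma c_{xx}\label{th}
\end{align}
on a ring of length $L\ge1$. All constants are positive, and $f_0>D$, so that $c=0$ is unstable to long waves. Short waves oscillate if $4\gamma>(D-D_\theta)^2$. We take smooth data with $|c|<1$, a bound preserved by the maximum principle. The diffusion matrix has positive trace and determinant. Hence there is a unique classical solution, which continues as long as it is bounded in $H^1$ and $c$ stays away from $\pm1$ \cite{amann}. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Constants $C$, and those hidden in $\lesssim$, are independent of $L$ and $t$.

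Put $\beta=\gamma/D_\theta$, $\kappa=\alpha(f_0+\beta)$, $b=D_\theta/\kappa$ and $\A=\alpha-D_\theta\partial_x^2$. Let $\Psi'(c)=D\,{\rm artanh}\,c+\beta c$, and define
\[
v=\kappa\A^{-1}c,\qquad \mu=\Psi'(c)-v,\qquad w=\theta_t .
\]
Note that $|v|\le\kappa/\alpha$. Equation (\ref{th}) reads $\theta=\Omega+v-\beta c-\A^{-1}w$, so
\begin{equation}
J=-g(\mu+\A^{-1}w)_x,\quad w_t=-\A w+(\kappa-\beta\A)c_t.\label{Jw}
\end{equation}
Let $\Psi^*$ be the Legendre transform of $\Psi$ and $\chi$ its derivative, so that $c=\chi(v+\mu)$. The field $\mu$ is the variational derivative of $F=\int(\Psi-cv/2+{\rm const})\,dx$. We write $F=I+\int B$, where
\begin{align*}
I&=\int\Big[\frac b2v_x^2+W(v)\Big]dx,\\
W&=\frac{\alpha v^2}{2\kappa}-\Psi^*(v)+{\rm const},\\
B&=\Psi(c)+\Psi^*(v)-cv=\int_0^\mu\zeta\chi'(v+\zeta)\,d\zeta\ge0 .
\end{align*}
Since $\chi$ is odd, and strictly concave for positive arguments, $W$ is an even double well with $W''(0)<0$. Its only other critical points are nondegenerate minima at $\pm v_*$, where we set $W=0$. Here $v_*=(f_0+\beta)c_*$ and $D\,{\rm artanh}\,c_*=f_0c_*$. With $g_*=1-c_*^2$, the energy $\sigma$ of a front and its tail length $d=[b/W''(v_*)]^{1/2}$ are given by
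\begin{equation}
\sigma=\int_{-v_*}^{v_*}\!\sqrt{2bW}\,dv,\qquad
d^2=\frac{DD_\theta+\gamma g_*}{\alpha(D-f_0g_*)} .
\end{equation}

The free energy $F$ need not decrease, because the angle lags behind the concentration. Define
\[
X^2=\int\frac{J^2}{g},\quad Y^2=\int\frac{c_t^2}{g},\quad
\rho^2=X^2+\langle w,\A^{-1}w\rangle .
\]
Equation (\ref{Jw}) gives $\dot F=-X^2-\langle w,\A^{-1}c_t\rangle$. It also gives $\|\sqrt g\,\mu_x\|+\|\A^{-1}w\|_\infty\lesssim\rho$. We look for a kinetic energy $K$ such that $\E=F+K$ satisfies
\begin{equation}
0\le K\lesssim\rho^2\lesssim-d\E/dt .\label{P}
\end{equation}
(At $\gamma=0$ the model is a chemotaxis system with a known Lyapunov functional \cite{wrz}.)

Our first choice is $K_1=(\langle w,\A^{-1}w\rangle+\beta X^2)/2\kappa$. From (\ref{c}), $(J/g)_t=w_x-D(c_t/g)_x$, and therefore
\[
\frac12\frac{dX^2}{dt}=\langle w,c_t\rangle-DY^2-Z,\qquad Z=\int\frac{c\,c_tJ^2}{g^2}.
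\]
Combining this with (\ref{Jw}), we obtain the exact identity
\begin{equation}
\frac{d}{dt}(F+K_1)=-X^2-\frac{\|w\|^2}{\kappa}-\frac\beta\kappa\,(DY^2+Z).\label{id}
\end{equation}
In a traveling wave of permanent form, $J$ is a function of $c$, so $Z=0$, while $F+K_1$ is constant. Thus the model has no such waves for any parameters.

To control $Z$ in general, let $\nu$ be $\mu$ truncated at $\pm1$. Where $|\mu|\le1$ we have $g\ge g_{\min}=1-\chi(1+\kappa/\alpha)^2$. Hence $\nu^2\lesssim B$ and $\|\nu_x\|\lesssim\rho$, and
\begin{equation}
\|\nu\|_\infty^2\lesssim L^{-1}\!\int\! B+\rho\Big(\int\! B\Big)^{1/2}.\label{nu}
\end{equation}
If $\int B+K_1$ is small, then $|\mu|<1$ and $g\ge g_{\min}$ everywhere. The flux has a zero because $\int J/g=0$, so $\|J\|_\infty^2\le\|J\|\|J_x\|\le XY$. It follows that $|Z|\le(XY)^{3/2}/g_{\min}\le DY^2+CX^6$. Thus there is $\eta>0$, independent of $L$, such that (\ref{P}) holds with $K=K_1$ whenever
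\begin{equation}
\int B+K_1\le\eta .\label{eta}
\end{equation}
As long as (\ref{eta}) holds, the solution is bounded in $H^1$ and continues. None of these constants degenerates as $f_0\downarrow D$, whereas $\sigma\to0$. So for any $D,D_\theta,\alpha,\gamma$ we have $2\sigma<\eta$ if $f_0$ is close enough to $D$.

Our second choice is $K_2=\frac12\langle w,(\A\Nn)^{-1}w\rangle$ with $\Nn=\alpha f_0-\gamma\partial_x^2$. Now (\ref{Jw}) gives
\[
\frac{d}{dt}(F+K_2)=-X^2-\langle w,\Nn^{-1}w\rangle-2\gamma\langle w,(\A\Nn)^{-1}J_{xxx}\rangle .
\]
The symbol of $\gamma\A^{-1}\Nn^{-1/2}\partial_x^3$ is at most $\sqrt\gamma/D_\theta$ in modulus, and $\|J\|\le X$. Hence for $\gamma<D_\theta^2$, property (\ref{P}) holds with $K=K_2$ at any amplitude.

In this second range we assume that the solution remains classical. This is automatic if also $\gamma<DD_\theta/Q^2$, where $Q$ is the absolute constant of maximal $L^4$ regularity for the heat equation. Indeed, on a finite time interval the space-time norms obey $\|c_x\|_4\le(Q/D)\|\theta_x\|_4+C_L$ and $\|\theta_x\|_4\le(Q\gamma/D_\theta)\|c_x\|_4+C_L$. Both are then bounded, so $c$ and $\theta$ are H\"older continuous and Schauder estimates continue the solution.

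We can now state the main result. A \emph{pattern} is a step function on the unit circle with values $\pm c_*$. Let $P_0$ have $n\ge4$ fronts $z_j$ and band widths $a_j=z_{j+1}-z_j$, and let band $k$ be strictly the narrowest. In a \emph{merger} \cite{MH}, bands $k-1$ and $k+1$ slide rigidly toward each other, by
\begin{equation}
\frac{a_ka_{k+1}}{a_{k-1}+a_{k+1}}\quad\text{and}\quad\frac{a_ka_{k-1}}{a_{k-1}+a_{k+1}}\label{rule}
\end{equation}
respectively, and fuse. Iteration gives patterns $P_1,\dots,P_f$, the last with two bands. The removed widths satisfy $s_1<\dots<s_f$. We assume that the narrowest band is unique at each step. This excludes only a null set of $P_0$, since a merger is a submersion on the space of widths.

\emph{Consider solutions with $L\to\infty$ such that $c(Lz,0)\to P_0$ and $e_0=\limsup\E(0)-n\sigma<2\sigma$. Convergence is always in $L^1(0,1)$.}

\emph{(a) For any parameters, take $K=K_1$ and suppose $e_0<\eta$. For each $s<s_1$, $c(Lz,t)\to P_0$ uniformly in $t\le e^{sL/d}$. Moreover $c(Lz,t_1)\to P_1$ at times $t_1$ with $(d/L)\ln t_1\to s_1$.}

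\emph{(b) Suppose that either $2\sigma<\eta$, with $K=K_1$, or $\gamma<D_\theta^2$, with $K=K_2$ and a global classical solution. Then, with $s_0=0$,}
\begin{equation}
c(Lz,e^{sL/d})\to P_i\qquad(s_i<s<s_{i+1}).\label{main}
\end{equation}
\emph{For $s>s_f$, the distance from $c$ to the translates of $P_f$ tends to zero uniformly in $t\ge e^{sL/d}$.}

Smoothly glued stationary fronts give admissible data with $e_0=0$. Both ranges in (b) contain oscillatory mixtures. The first allows any $\gamma$, and the second allows any $f_0$ with, for instance, $D=D_\theta$ and small $\gamma$.

The proof starts from two lower bounds on the energy. Let $\hat c=c_*\,{\rm sgn}\,v$. Then $\|c-\hat c\|^2\lesssim F$ and $I\ge\int|v_x|\sqrt{2bW}\,dx$. As usual \cite{MM}, bounded $F$ therefore makes $c(Lz)$ and $\hat c(Lz)$ precompact in $L^1$, with common limits that are patterns. A limit with $N$ fronts forces $I\ge N\sigma-o(1)$.

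More precisely, if $N$ zeros of $v$ cut the ring into arcs of lengths $l_j$, then
\begin{equation}
F\ge I\ge N\sigma-C\sum_je^{-l_j/d}.\label{low}
\end{equation}
An arc on which $|v|$ reaches $v_*$ contributes at least $\sigma$. On any other arc let $\xi=W(\max|v|)$, and use $bv_x^2/2+W\ge\xi+|v_x|\sqrt{2b(W-\xi)}$. The arc then contributes at least $\sigma-\int_0^\xi[\Theta(\xi')-l_j]\,d\xi'$. Here $\Theta(\xi')\le d\ln(1/\xi')+C$ is the half-period of the orbit of $bv''=W'$ that turns at $W=\xi'$. The positive part of the integrand has integral $O(e^{-l_j/d})$, which proves (\ref{low}).

Next we describe the profile when the dissipation is small. Put $r=\sqrt L\rho$, and call a time \emph{quiet} if $r\le\epsilon$, where $\epsilon$ is a small constant and $L\ge\epsilon^{-2}$. Suppose $F\lesssim1$. We claim that at a quiet time the zeros $x_j$ of $v$ are simple, and their number $N$ obeys $N[\sigma-O(\epsilon)]\le F$. Let $l_j=x_{j+1}-x_j$ and $\mu_j=\mu(x_j)$, with $(-1)^jv>0$ on band $j$. If some zero separates two bands of width at least $l'$, put $\Xi=r+e^{-l'/d}$. We claim that for all $j$
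\begin{align}
e^{-l_j/d}&\lesssim\Xi,\label{q1}\\
|\mu_j-\mu_{j+1}|&\lesssim\rho+\Xi^2+e^{-l_{j-1}/d}+e^{-l_{j+1}/d},\label{q2}\\
F-N\sigma&\lesssim L\,\Xi^2.\label{q3}
\end{align}

By (\ref{nu}), $|\mu|<1$. Hence $\|\mu_x\|\lesssim\rho$ and $\|\mu\|\lesssim1$, so $\mu$ varies by $O(r)$ and $\|\mu\|_\infty\lesssim\epsilon$. The definition of $v$ gives
\[
bv_{xx}=W'(v)+R,\qquad R=\chi(v)-\chi(v+\mu)=O(|\mu|).
\]
Consequently the stress
\[
\Pi=\tfrac b2v_x^2-W(v)+\Psi^*(v+\mu)-\Psi^*(v)
\]
satisfies $\Pi_x=c\mu_x$. Its variation and its mean are $O(\epsilon)$, so $|W-bv_x^2/2|\lesssim\epsilon$ everywhere. Thus $v$ is strictly monotone wherever $W>C\epsilon$. It consists of monotone transitions between small neighborhoods of $\pm v_*$, each costing at least $\sigma-O(\epsilon)$. This proves the statement about zeros.

Inside a band, $(\Pi-\hat c\mu)_x=(c-\hat c)\mu_x$, whose integral is $O(\rho)$ by the Cauchy--Schwarz inequality. Let $\xi_j$ be the value of $\hat c\mu-\Pi$ at the middle of band $j$. Put $q=v_*-|v|$ and $p=\rho+\|\mu\|_\infty^2$. The jump of $\hat c$ at $x_j$, and a Taylor expansion of $\Psi^*$ on band $j$, give
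\begin{align}
\xi_j-\xi_{j-1}&=2c_*(-1)^j\mu_j+O(\rho),\label{jump}\\
W-\tfrac b2v_x^2&=\xi_j+O(p+|q|\sqrt p).\label{first}
\end{align}
We show that
\begin{equation}
e^{-l_j/d}\lesssim|\xi_j|+p,\qquad|\xi_j|\lesssim e^{-l_j/d}+p.\label{xi}
\end{equation}

Let $q_1=(|\xi_j|+p)^{1/2}$, and let $x^*$ be a maximum point of $|v|$ in the band. By (\ref{first}), $|q(x^*)|\lesssim q_1$, and $d\,|q_x|\le q+Cq^2+Cq_1$ where $q>0$. Integrating, we find that $x^*$ is at least $d\ln(1/q_1)-C$ away from both ends of the band. This is the first inequality.

For the second, fix a small $q_0$. Apart from two end segments of bounded length, the band is an interval on which $|q|\le q_0$ and $q_{xx}-q/d^2=O(q^2+\|\mu\|_\infty)$. With $\phi=\exp[-{\rm dist}(x,\{x_j,x_{j+1}\})/d]$, the Green's function on this interval gives
\[
|q(x)|\lesssim\phi(x)+\|\mu\|_\infty+\int e^{-|x-x'|/d}q(x')^2dx'.
\]
Using $q^2\le q_0|q|$ and absorbing the integral, we first get $|q|\lesssim\phi^{2/3}+\|\mu\|_\infty$. Substituting this back gives $|q|\lesssim\phi+\|\mu\|_\infty$, and the differential equation gives the same bound for $q_x$. At the midpoint, (\ref{first}) then yields the second inequality.

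Apply (\ref{jump}) and (\ref{xi}) at the zero between the two wide bands. Since $\mu$ varies by $O(r)$, we get $\|\mu\|_\infty\lesssim\Xi+\|\mu\|_\infty^2$, hence $\|\mu\|_\infty\lesssim\Xi$. By (\ref{jump}) all $\xi_j$ are then $O(\Xi)$, and (\ref{xi}) gives (\ref{q1}). Adding (\ref{jump}) for $j$ and $j+1$ gives (\ref{q2}).

To prove (\ref{q3}), consider the half-band $(x_j,x^*)$, with $v>0$; the others are symmetric. Let $S={\rm sgn}(v_*-v)\sqrt{2W}$ and $\omega=\sqrt b\,v_x-S(v)$. The half-band contributes to $I$ exactly
\begin{equation}
\frac\sigma2+\frac12\int_{x_j}^{x^*}\omega^2dx-\sqrt b\int_{v(x^*)}^{v_*}S\,dv .\label{bog}
\end{equation}
At $x^*$ we have $\omega=\omega^*=-S(v(x^*))$. As $q(x^*)$ is small, the subtracted term is at least $0.45\,d\,\omega^{*2}$. Further, $\sqrt b\,\omega_x+S'(v)\omega=R$. Here $S'\le0$, and $S'=-\sqrt b\,[1+O(q_0)]/d$ outside the bounded end segment. We solve this linear equation backward from $x^*$, which is far from $x_j$. For small $q_0$ and $\epsilon$ the result is $\|\omega\|\le(0.6\,d)^{1/2}|\omega^*|+C\|R\|$. So (\ref{bog}) is at most $\sigma/2+C\|R\|^2$. Since $R^2+B\lesssim\mu^2\lesssim\Xi^2$, this proves (\ref{q3}).

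We turn to the dynamics. Put $y=n\sigma-\E$. Let $T$ be the first time at which $y=\sigma$ or, if $K=K_1$, equality holds in (\ref{eta}). Up to $T$, property (\ref{P}) holds and $y$ increases. The motion takes place on very different time scales, so we measure it by arc length, as is done for rate-independent systems \cite{EM}. Let $M_x=c$, $M_t=-J$, $M(0,0)=0$, and set
\[
\tau=L^{-2}\int_0^tr\,dt,\qquad m(z,\tau)=M(Lz,t)/L .
\]
Then $m_\tau=-LJ/r$, and
\begin{equation}
|m_z|\le1,\qquad\int_0^1m_\tau^2\,dz\le1,\qquad\frac{dy}{d\tau}\gtrsim Lr.\label{arc}
\end{equation}
Along a subsequence, $m$ converges uniformly on bounded ranges of $\tau$. Because $e_0<2\sigma$, the limit of $m_z$ is at each $\tau$ a pattern with at most $n$ fronts.

Let $[0,\tau_1)$ be the largest interval on which this pattern has $n$ fronts and band $k$ is strictly the narrowest. On it the fronts move continuously. Also $I\ge n\sigma-o(1)$, so $y\le o(1)$ and $\int B+K\le e_0+o(1)$, and $T$ is not reached. At quiet times $v$ has exactly $n$ zeros, with $x_j/L\to z_j$. Choose the zero between bands $k+1$ and $k+2$. Then $e^{-l'/d}\ll e^{-l_k/d}$, so (\ref{q1}) gives $\Xi\lesssim r$. From (\ref{P}), (\ref{low}), (\ref{q1}) and (\ref{q3}) we obtain, on compact subsets of $[0,\tau_1)$,
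\begin{equation}
\begin{gathered}
-CLr^2\le y\le Cr,\\
y\le e^{-[a_k-o(1)]L/d},\qquad r\ge e^{-[a_k+o(1)]L/d}.
\end{gathered}\label{loj}
\end{equation}
These bounds also hold when $r>\epsilon$, by (\ref{low}) and the boundedness of $y$. The last one shows that each such $\tau$ is reached in finite time.

While $y<0$, (\ref{arc}) and (\ref{loj}) give $dy/d\tau\gtrsim\sqrt{L|y|}$. Hence $y\ge0$ once $\tau\ge CL^{-1/2}$. Integrating $dy/d\tau\gtrsim Lr$ over a short interval preceding $\tau$, we find
\begin{equation}
y(\tau)=e^{-[a_k(\tau)+o(1)]L/d},\qquad0<\tau<\tau_1.\label{y}
\end{equation}
Since also $dy/d\tau\gtrsim Ly$, the width $a_k$ decreases at least linearly in $\tau$, and $\tau_1$ is finite.

The time is recovered from $dt=L^2d\tau/r$. By (\ref{loj}), $t(\tau)\le e^{[s_1+o(1)]L/d}$. Conversely, the Cauchy--Schwarz inequality on $(\delta/2,\delta)$ and (\ref{arc}) give $t(\delta)\gtrsim L^3\delta^2/y(\delta)$. Using (\ref{y}) and letting $\delta\to0$, we conclude that
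\begin{equation}
(d/L)\ln t(\tau)\to s_1,\qquad0<\tau<\tau_1.\label{time}
\end{equation}
In particular $\tau\to0$ uniformly for $t\le e^{sL/d}$ if $s<s_1$.

It remains to find where the material goes. By (\ref{arc}), the set of $\tau$ with $r>L^{-1/4}$ has measure $O(L^{-3/4})$, so it can be ignored. At the remaining times $\|1/g-1/g_*\|\lesssim\|c-\hat c\|\lesssim1$, and integrating (\ref{Jw}) across a band gives
\[
\int_{x_j}^{x_{j+1}}J\,dx=g_*(\mu_j-\mu_{j+1})+O(\rho).
\]
By (\ref{q2}) this is $o(r)$ unless $j=k\pm1$. Its sum over all $j$ is also $o(r)$. In the limit, $m=(-1)^jc_*z+m_j(\tau)$ on band $j$, with $m_j$ Lipschitz. Since $m_\tau=-LJ/r$ converges weakly in $L^2$, for almost every $\tau$
\[
\dot m_j=0\ \ (j\ne k\pm1),\qquad a_{k-1}\dot m_{k-1}+a_{k+1}\dot m_{k+1}=0 .
\]
The fronts lie at $z_j=(-1)^j(m_{j-1}-m_j)/2c_*$. Thus bands $k\pm1$ move rigidly, with speeds inversely proportional to their widths, and the other fronts stay fixed. No band except $k$ shrinks. The interval can therefore end only with $a_k(\tau_1)=0$, and the pattern at $\tau_1$ is $P_1$. The conclusion does not depend on the subsequence. Together with (\ref{time}) and a diagonal choice $\tau\uparrow\tau_1$, this proves (a).

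For (b) we must pass through the collision. Start from the value of $\tau$ at which $a_k=\delta$. From then on $y\ge e^{-2\delta L/d}$. For a further small interval of $\tau$, whose length is independent of $\delta$, the limit stays close to $P_1$ and has at least $n-2$ fronts. There $\int B+K\le2\sigma+o(1)$, so (\ref{P}) remains valid under either hypothesis of (b).

At a quiet time in this interval, $v$ has $n-2$ or $n$ zeros. Each band of $P_1$ overlaps a band of $v$ of the same sign and of width $\gtrsim L$. Between two successive wide bands lies an even number of others, and there are at most two others. So two wide bands are adjacent, and we may take $l'\gtrsim L$. If there are $n-2$ zeros, (\ref{P}) and (\ref{q3}) give $\sigma\le\E-(n-2)\sigma\lesssim Lr^2+o(1)$. If there are $n$ zeros, (\ref{low}) and (\ref{q1}) give $y\lesssim r+e^{-l'/d}$, and for small $\delta$ the last term is negligible compared with $y$. In both cases, and trivially if $r>\epsilon$,
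\begin{equation}
r\gtrsim\min(y,L^{-1/2}).
\end{equation}
By (\ref{arc}), $y$ reaches $\sigma$ after a further arc length $O(\delta)+o(1)$ and a further time $O(L^2e^{2\delta L/d})$.

Letting $\delta\to0$, we find $c(Lz,T)\to P_1$ and $(d/L)\ln T\to s_1$. At this time $\E=(n-2)\sigma+\sigma$. These are the original hypotheses with $n-2$ fronts and $e_0=\sigma$, so (\ref{main}) follows by induction. After the last merger $\E\le3\sigma$. Every later limit then has at most two fronts and the same mean as $P_f$, so it is a translate of $P_f$. It follows that $\int B+K\le\sigma+o(1)$, and (\ref{P}) holds forever. This proves (b).

The proof also applies to the Cahn--Hilliard equation $c_t=\mu_{xx}$, where $\mu=W'(c)-bc_{xx}$ and $W=(1-c^2)^2/4$. Set $v=c$, $g=1$, $w=B=K=0$, $R=-\mu$ and $\Pi=bc_x^2/2-W+c\mu$. Then (\ref{P}) holds with $\rho=\|\mu_x\|$, and the energy bounds $|c|$. In place of (\ref{nu}), use the fact that $\mu$ has the same mean as $W'(c)$, which is $O(L^{-1/2})$. The remaining steps are unchanged. Thus (b) holds for this equation whenever $e_0<2\sigma$.

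We now extract the coarsening law. By (\ref{main}), every band present at $t=e^{sL/d}$, with $s<s_f$, is wider than $sL=d\ln t$. It is less obvious that mergers cannot produce a much wider band. Suppose that $P_0$, with mean $\bar c$, is well mixed beyond a scale $\Delta$. By this we mean that $|\int(P_0-\bar c)\,dz|\le c_*\Delta$ over every arc. Take $\Delta\le s<s_f$, and let $us$ be the largest width after all mergers with $s_i\le s$. Note that $u\ge1$.

In each merger only two surviving fronts move. For either one, the band toward which it moves grows from some width $a$ to $a+a'$. Since $a_k\le\min(s,a)$, the displacement (\ref{rule}) satisfies
\[
\frac{a_ka'}{a+a'}\le\int_a^{a+a'}\min(s,\zeta)\,\frac{d\zeta}{\zeta}.
\]
The band on a given side of a surviving front never becomes narrower, so successive intervals $(a,a+a')$ are disjoint. The total displacement of the front in each direction is therefore at most $s(1+\ln u)$.

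Define the height of a front as the value of $m-\bar cz$ there. A moving front stays on the line of band $k\pm2$, whose intercept does not change. Its height thus changes by at most $c_*+|\bar c|$ times its displacement. The heights of the two fronts of the widest band differ by at least $(c_*-|\bar c|)us$. Initially they differed by at most $c_*\Delta\le c_*s$. Hence
\begin{equation}
(c_*-|\bar c|)\,u\le c_*+4(c_*+|\bar c|)(1+\ln u).
\end{equation}
This bounds $u$ by a constant $U$ that depends only on $\bar c/c_*$. For equal volumes it reads $u\le5+4\ln u$, so $U<17$. Under the hypotheses of (b), every band of the limiting pattern therefore has a physical width between $d\ln t$ and $Ud\ln t$, and the number of fronts obeys
\begin{equation}
\frac{L}{U\,d\ln t}\le N(t)\le\frac{L}{d\ln t}.\label{law}
\end{equation}
This holds at $t=e^{sL/d}$ for $\Delta\le s<s_f$, $s\ne s_i$. It involves no averaging, and $U$ is independent of the initial number of bands.

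In conclusion, we have replaced the conjectured logarithmic coarsening of the Aranson--Tsimring model by a theorem that gives the order of the mergers, their times to leading exponential order, and the resulting patterns. The two-sided law (\ref{law}) follows, and the same statements hold for the Cahn--Hilliard equation. The results concern bands that have already formed, in the limit $L\to\infty$ at fixed $n$, and they exclude ties. Outside the two ranges in (b) we have not proved that the flux stays controlled during the final annihilation of a band. In particular, we do not claim (b) for the long simulation of Ref.~\cite{AT}. For its parameters $d\approx1.07$, and the published fit corresponds to a mean width growing as $1.9\,d\ln t$, which is compatible with (\ref{law}). The motion (\ref{rule}) contains no adjustable parameters and can be compared directly with space-time records of merging bands.

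\end{document}
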